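\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sds}{{\rm sds}}

\begin{document}

\title{Strong defining sets in back circulant Latin squares of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_n$ be the addition table of the integers modulo an odd number $n$, and let $p$ be the least prime factor of $n$. A set of cells is a $k$-strong defining set if it meets every Latin trade at least $k$ times. Bean and Cavenagh asked whether deleting $n/x$ consecutive diagonals from $B_n$ leaves a set which is, up to constant factors, minimally $(\log x)$-strong. We show that the correct order is $\log\min\{x,p\}$, so the answer is yes precisely when $\log x=O(\log p)$, and in particular for prime orders. A $k$-strong set of this shape omits a proportion of the cells which is exponentially small in $k$. Finally, we construct $k$-strong defining sets which omit a proportion only polynomially small in $k$, for every $k$ up to any fixed proper fraction of the largest possible strength.
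\end{abstract}

\section{Introduction and Definitions}

Let $n\geq 3$ be odd and let $p$ be its least prime factor. The {\em back circulant Latin square} $B_n$ has symbol $r+c$ in cell $(r,c)$, where $r,c\in\Z_n$. We ask how many cells may be deleted from $B_n$ if the square must still be recoverable after a few more cells, chosen by an adversary, are lost. Throughout, subsets of $B_n$ are identified with sets of cells and logarithms are to base $2$.

A non-empty subset $T$ of a Latin square $L$ is a {\em Latin trade} if the symbol in every cell of $T$ can be changed, leaving the other cells alone, so that the result is again a Latin square. The cells of $T$ with their new symbols form a {\em disjoint mate} $T'$. Let $d_n$ be the size of the smallest Latin trade in $B_n$. Dr\'apal and Kepka \cite{DK} showed that $d_n=\Omega(\log p)$, and Szabados \cite{Sz} showed that $d_n\leq 5\log p$.

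A subset of $L$ is a {\em defining set} if it lies in no other Latin square of the same order, that is, if it meets every Latin trade in $L$. Following Bean and Cavenagh \cite{BC}, it is {\em $k$-strong} if it meets every Latin trade in at least $k$ cells. Equivalently, it is still a defining set after any $k-1$ of its cells are removed. It is {\em minimally} $k$-strong if, in addition, each of its cells lies in a Latin trade which meets it exactly $k$ times. For $1\leq k\leq d_n$, let $\sds(B_n,k)$ be the least size of a $k$-strong defining set of $B_n$.

The {\em index} of a cell $u=(r,c)$ is $e(u)=c-r\in\Z_n$, and the {\em diagonal} $D_i$ consists of the cells of index $i$. For $0\leq m<n$ put
$$Q_{n,m}:=D_0\cup D_1\cup\dots\cup D_m.$$
Figure \ref{fig1} shows $Q_{5,1}$ and a Latin trade which meets it exactly twice. The disjoint mate is given by the subscripts.

\begin{figure}[ht]
$$
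\begin{array}{|c|c|c|c|c|}
\hline
0 & 1 & & & \\ \hline
 & 2 & 3 & & \\ \hline
 & & 4 & 0 & \\ \hline
 & & & 1 & 2 \\ \hline
4 & & & & 3 \\ \hline
\end{array}
\qquad
\begin{array}{|c|c|c|c|c|}
\hline
0_3 & 1 & 2 & 3_4 & 4_0 \\ \hline
1_0 & 2 & 3 & 4_1 & 0_4 \\ \hline
2 & 3 & 4 & 0 & 1 \\ \hline
3_1 & 4 & 0 & 1_3 & 2 \\ \hline
4 & 0 & 1 & 2 & 3 \\ \hline
\end{array}
$$
\caption{The set $Q_{5,1}$ and a Latin trade in $B_5$}
\label{fig1}
\end{figure}

For cyclic squares of even order, the smallest $k$-strong defining sets are determined in \cite{BC}. For odd order it is shown there that $Q_{n,(n-3)/2}$ is minimally $2$-strong, and that some Latin trade meets $Q_{n,n-\lceil n/x\rceil}$ in only $O(\log x)$ cells. Bean and Cavenagh suggest that the latter set is asymptotically minimally $\Theta(\log x)$-strong, and leave as an open problem whether every Latin trade meets it in $\Omega(\log x)$ cells.

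We settle this problem in Sections \ref{lower} and \ref{upper}. Every Latin trade meets the set in more than $\log\min\{x,p\}-1$ cells (Theorem \ref{thmlow}), and each cell of the set lies in a Latin trade meeting it in $O(\log\min\{x,p\})$ cells (Theorem \ref{thmup}).

It follows that a $k$-strong set of this shape omits at most $n^2/2^{\Omega(k)}$ cells. In Sections \ref{count} and \ref{constr} we show that other sets do exponentially better: for each fixed $\eta>0$ and all $2\leq k\leq(1-\eta)d_n$, some $k$-strong defining set omits $n^2/k^{O(1)}$ cells (Theorem \ref{thmpoly}). For $k\geq 5$ we know of no earlier $k$-strong defining sets of $B_n$ which omit a positive proportion of the cells.

\section{Latin trades and trade matrices in $B_n$}

In this section we describe a Latin trade by two permutations of its cells and collect the facts needed later. Note first that translating a Latin trade in $B_n$, or multiplying its cells by a unit of $\Z_n$, gives another Latin trade.

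Let $T\subseteq B_n$ be a Latin trade with a fixed disjoint mate $T'$. For $u=(r,c)\in T$, write the symbol of $T'$ in cell $u$ as $r+c+\delta(u)$, so that $\delta(u)\neq 0$. This symbol occurs in row $r$ of $T$ and in column $c$ of $T$, respectively in the cells
\begin{equation}
\sigma u:=(r,\,c+\delta(u)),\qquad \tau u:=(r+\delta(u),\,c).
\label{sigtau}
\end{equation}
No symbol is repeated in a row or column of $T'$, so $\sigma$ and $\tau$ are permutations of $T$. They have no fixed points. Since $e(\sigma u)=e(u)+\delta(u)$ and $e(\tau u)=e(u)-\delta(u)$, we have
\begin{equation}
2e(u)\equiv e(\sigma u)+e(\tau u)\pmod n\qquad\mbox{for each }u\in T.
\label{mean}
\end{equation}

We call $T$ {\em connected} if the group generated by $\sigma$ and $\tau$ is transitive on $T$. The new symbol in $u$ is the old symbol in both $\sigma u$ and $\tau u$, so every orbit of this group is itself a connected Latin trade. In a connected trade each cell can be reached from any other by applying $\sigma$ and $\tau$ repeatedly, because the inverse of a permutation of a finite set is one of its positive powers.

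\begin{lemma}
Let $T$ be connected and let $f:T\rightarrow{\mathbb R}$ satisfy $2f(u)=f(\sigma u)+f(\tau u)$ for each $u\in T$. Then $f$ is constant.
\label{maxp}
\end{lemma}

\begin{proof}
The set of cells at which $f$ is largest is closed under $\sigma$ and $\tau$.
\end{proof}

Let $T$ be connected and let $X$ be a proper subset of $T$. Define $A_X$ to be the matrix with rows and columns indexed by $X$ whose $(u,v)$ entry is $2$ if $v=u$, is $-1$ if $v\in\{\sigma u,\tau u\}$, and is $0$ otherwise. (Note that $\sigma u\neq\tau u$.) The determinant of the empty matrix is $1$.

The matrix $A_X$ is a {\em trade matrix} in the sense of \cite{Cav,CDD}. The upper bound in the next lemma is a case of \cite[Lemma 7]{Cav}, and non-singularity of such matrices is treated in \cite{CDD}. We include a short proof.

\begin{lemma}
We have $1\leq\det(A_X)\leq 2^{|X|}$, and the entries of $A_X^{-1}$ are non-negative.
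\label{det}
\end{lemma}

\begin{proof}
Write $A_X=2(I-P)$. Then $P$ is the transition matrix of the random walk which applies $\sigma$ or $\tau$ with equal probability and stops on leaving $X$. From any cell the walk leaves $X$ within $|T|$ steps with positive probability, so $P$ has spectral radius less than $1$. Hence $A_X^{-1}=\frac12\sum_{j\geq0}P^j$ is non-negative and
$$\det(I-P)=\exp\Big(-\sum_{j\geq1}{\rm tr}(P^j)/j\Big)\in(0,1].$$
Finally, $\det(A_X)$ is an integer.
\end{proof}

We also need two known constructions. Let $E_n$ be the triangle in the plane with vertices $(0,0)$, $(n,0)$ and $(0,n)$.

\begin{theorem} {\rm (Dr\'apal \cite{Dr}; see \cite[Section 3]{BC} for this form)}
Suppose that $E_n$ is dissected into at least two triangles, each with integer vertices and with sides parallel to those of $E_n$, and that no point is a vertex of more than three of them. Then the vertices other than $(n,0)$ and $(0,n)$ are the cells of a Latin trade in $B_n$.
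\label{drapal}
\end{theorem}

\begin{theorem} {\rm (Szabados \cite{Sz})}
The square $B_n$ contains a Latin trade with at most $5\log p$ cells.
\label{szab}
\end{theorem}

\section{Smallest intersection with a union of diagonals}\label{lower}

In this section we show that a Latin trade cannot lie almost entirely in a narrow band of diagonals. Cavenagh, Donovan and Demirkale \cite[Section 3]{CDD} bound the size of a system such as (\ref{mean}) by showing that $p$ divides the determinant of a trade matrix. That argument corresponds to the case $\ell=0$ of the next lemma. Here we form the determinant only on the cells outside the band. Multiplying by it moves those cells into a somewhat wider band, where the congruences (\ref{mean}) become equations. This last step is an instance of rectification \cite{BLR}.

\begin{lemma}
Let $T\subseteq B_n$ be a connected Latin trade and let $X$ be a proper subset of $T$. Suppose that $T\setminus X$ is contained in $\ell+1$ consecutive diagonals. Then
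$$2^{|X|}\geq p\qquad\mbox{or}\qquad 2^{|X|+1}\ell\geq n.$$
\label{band}
\end{lemma}

\begin{proof}
After a translation, each $v\in T\setminus X$ has $e(v)\equiv y(v)$ for an integer $y(v)\in[0,\ell]$. For $u\in X$, let $b(u)$ be the sum of $y(v)$ over $v\in\{\sigma u,\tau u\}\setminus X$. Write $A=A_X$ and $g=\det(A)$. By (\ref{mean}),
\begin{equation}
A\,e|_X\equiv b\pmod n.
\label{system}
\end{equation}
Extend $y$ to $T$ by putting $y|_X=A^{-1}b$. Entrywise we have $0\leq b\leq \ell A{\bf 1}$, where ${\bf 1}$ is the all-ones vector. Since $A^{-1}$ is non-negative, $0\leq y\leq\ell$ on all of $T$.

Now let $z=gy$. The matrix $gA^{-1}$ has integer entries, so $z$ is integer valued. Multiplying (\ref{system}) by $gA^{-1}$ shows that $z\equiv ge\pmod n$ on $X$, and the same congruence holds on $T\setminus X$ by definition. Thus for each $u\in T$ the integer
$$2z(u)-z(\sigma u)-z(\tau u)$$
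is divisible by $n$ and has absolute value at most $2g\ell$.

Suppose that $2^{|X|+1}\ell<n$. By Lemma \ref{det} all of these integers are zero, so $z$ is constant by Lemma \ref{maxp}. Hence $g\delta(u)\equiv z(\sigma u)-z(u)=0\pmod n$. As $\delta(u)\neq0$, the number $g$ has a factor in common with $n$. Therefore $p\leq g\leq2^{|X|}$.
\end{proof}

Taking $X$ to consist of all cells but one gives
\begin{equation}
d_n\geq\log p+1.
\label{dn}
\end{equation}

\begin{theorem}
Let $2\leq x\leq n$. Every Latin trade in $B_n$ meets $Q_{n,n-\lceil n/x\rceil}$ in more than $\log\min\{x,p\}-1$ cells.
\label{thmlow}
\end{theorem}

\begin{proof}
Write $Q=Q_{n,n-\lceil n/x\rceil}$. It is enough to consider a connected trade $T$. If $T\subseteq Q$, use (\ref{dn}). Otherwise let $X=T\cap Q$. The complement of $Q$ consists of $\lceil n/x\rceil-1$ consecutive diagonals, so Lemma \ref{band} applies with some $\ell<n/x$. It gives $2^{|X|}\geq p$ or $2^{|X|+1}>x$.
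\end{proof}

\section{Latin trades through a given cell via dissections}\label{upper}

In this section we show that Theorem \ref{thmlow} is tight, up to a constant factor, at every cell. We first need a Latin trade with nearly all of its cells close to the origin. Such trades are obtained in \cite[Section 5]{BC} by stopping the recursive dissection of Szabados \cite{Sz} early. The version below uses only one of his four recursive steps.

\begin{lemma}
Let $t\geq1$ be an integer with $n\geq6\cdot8^t$. Then $B_n$ contains a Latin trade in which all but at most $12t$ of the cells $(r,c)$ satisfy $0\leq r,c\leq2^{1-t}n$.
\label{cluster}
\end{lemma}

\begin{proof}
Choose $h$ with $1\leq h\leq2^{t+1}$ and $h\equiv3n\pmod{2^{t+1}}$. For $0\leq i\leq t$ define
$$h_i=2^ih,\qquad a_i=\frac{3n-(2\cdot4^i+1)h}{6\cdot2^i},\qquad R_i=[0,a_i+h_i]\times[0,a_i].$$
The numerator of $a_i$ is divisible by $3$ and by $2^{i+1}$, so $a_i$ is an integer. Direct calculation gives $2a_0+h_0=n$ and $a_{i+1}=(a_i-h_i)/2$. Since $3n\geq18\cdot8^t\geq(8\cdot4^t+1)h$, we have $a_t\geq h_t$, and so every $a_i$ is positive. Moreover
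$$2a_t+h_t=\frac{3n+(4^t-1)h}{3\cdot2^t}\leq2^{1-t}n.$$

For $0\leq i<t$, dissect $R_i$ into $R_{i+1}$, one square of side $a_{i+1}$ to the right of $R_{i+1}$, and two squares of side
$$b_i:=(a_i+h_i)/2=a_{i+1}+h_i$$
along the top. From $R_t$ cut off the square $[h_t,a_t+h_t]\times[0,a_t]$, and dissect what remains by repeatedly cutting off a largest possible square.

We claim that no four squares have a common corner. Such a point would be interior to $R_0$. Consider the last of our nested rectangles which has the point in its interior. The point lies on a cut made in that rectangle. With the possible exception of the points $(b_i,a_{i+1})$, every point of this kind is interior to a side of one of the squares just cut off, and so is not a corner of four squares. If $i+1<t$, then $b_{i+1}<b_i<a_{i+1}+h_{i+1}$. If $i+1=t$, then $h_t<b_i<a_t+h_t$. In both cases $(b_i,a_{i+1})$ is interior to the top side of a square in $R_{i+1}$. This proves the claim.

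Now cut each square along its diagonal of gradient $-1$, and add the two triangles which make up $E_n\setminus R_0$. A corner shared by two adjacent squares is a vertex of exactly three triangles, and each corner of $R_0$ is a vertex of at most three. Theorem \ref{drapal} therefore gives a Latin trade. Each of its cells outside $R_t$ is a corner of one of the first $3t$ squares.
\end{proof}

To pass through a prescribed cell we dilate this trade. Let $\|\theta\|$ denote the distance from $\theta$ to the nearest integer.

\begin{lemma}
Let $N\geq2$ be an integer with $p>N^2$, let $T\subseteq B_n$ be a Latin trade and let $\alpha$ be a real number. Then there exist $u\in T$ and an integer $\lambda$ with $1\leq\lambda\leq4N^4$ such that $\|\lambda e(u)/n-\alpha\|\leq1/N$.
\label{dilate}
\end{lemma}

\begin{proof}
We may assume that $T$ is connected. Put $\theta(u)=e(u)/n$, using any integer representative of $e(u)$. We claim that some $u\in T$ satisfies $\|m\theta(u)\|\geq1/(4N^3)$ for all $1\leq m\leq N$.

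Suppose not. Then for every $u$ we may write $\theta(u)=\rho(u)+f(u)$, where $\rho(u)$ is a fraction with denominator at most $N$ and $|f(u)|<1/(4N^3)$. By (\ref{mean}), the number $2f(u)-f(\sigma u)-f(\tau u)$ is a fraction with denominator at most $N^3$. Its absolute value is less than $1/N^3$, so it is zero. By Lemma \ref{maxp}, $f$ is constant. Hence $\delta(u)/n\equiv\rho(\sigma u)-\rho(u)\pmod 1$. The right side has denominator at most $N^2$, whereas the reduced denominator of the left side is at least $p$. This contradiction proves the claim.

Fix a cell $u$ as in the claim. By Dirichlet's approximation theorem there is an $m$ with $1\leq m\leq N$ such that $\phi:=\|m\theta(u)\|\leq1/N$. Every real number is within $\phi$, modulo $1$, of one of the numbers $jm\theta(u)$ with $1\leq j\leq\lceil1/\phi\rceil$. Since $\lceil1/\phi\rceil\leq4N^3$, we may take $\lambda=jm$.
\end{proof}

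\begin{theorem}
There is an absolute constant $C$ with the following property. If $2\leq x\leq n$, then every cell of $B_n$ lies in a Latin trade which meets $Q_{n,n-\lceil n/x\rceil}$ in at most $C\log\min\{x,p\}$ cells.
\label{thmup}
\end{theorem}

\begin{proof}
Let $v$ be a cell, let $Q=Q_{n,n-\lceil n/x\rceil}$ and put $N=\lceil8x\rceil\geq16$. If $p\leq N^{19}$, then $\log p=O(\log\min\{x,p\})$ and we use a translate of the trade in Theorem \ref{szab}.

So assume that $p>N^{19}$. In particular $p>x$ and $n/x\geq6$. The complement of $Q$ consists of at least $n/x-1$ consecutive diagonals. Hence there is a residue $e^*$ such that no cell $w$ with $\|(e(w)-e^*)/n\|\leq1/(4x)$ belongs to $Q$.

Let $t=\lceil\log(8N^5)\rceil$. Then $6\cdot8^t\leq6(16N^5)^3\leq N^{19}<n$, so Lemma \ref{cluster} provides a trade $T$. Choose $u$ and $\lambda$ by Lemma \ref{dilate} with $\alpha=(e(v)-e^*)/n$. As $\lambda<p$, the number $\lambda$ is a unit of $\Z_n$. Thus
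$$\{\lambda(u'-u)+v\mid u'\in T\}$$
is a Latin trade containing $v$. For all but at most $12t$ choices of $u'$, the cell $w=\lambda(u'-u)+v$ satisfies
$$\Big\|\frac{e(w)-e^*}{n}\Big\|\leq\Big\|\frac{\lambda e(u')}{n}\Big\|+\Big\|\frac{\lambda e(u)}{n}-\alpha\Big\|\leq4N^4\,2^{1-t}+\frac1N\leq\frac2N\leq\frac1{4x}.$$
So this trade meets $Q$ in at most $12t=O(\log x)$ cells.
\end{proof}

An integer greater than $\log\min\{x,p\}-1$ is positive, and hence is at least $\frac12\log\min\{x,p\}$. We thus have the following answer to the problem of Bean and Cavenagh.

\begin{corollary}
Uniformly for odd $n$ and $2\leq x\leq n$, the largest $k$ for which $Q_{n,n-\lceil n/x\rceil}$ is $k$-strong is $\Theta(\log\min\{x,p\})$. Each cell of this set lies in a Latin trade which meets it in $\Theta(\log\min\{x,p\})$ cells.
\end{corollary}

\section{Counting Latin trades which lie mostly in one quadrant}\label{count}

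In this section we regard cells as points of $\{0,1,\dots,n-1\}^2$ in the plane. Let
$$S:=\{(r,c)\mid0\leq r,c\leq(n-1)/2\}.$$
We say that a Latin trade is {\em $k$-confined} if it is connected and has fewer than $k$ cells outside $S$. Our aim is to bound the number of $k$-confined trades of size $s$ through a given cell by an exponential function of $s$ which does not depend on $n$. The symbols $C_1,C_2,\dots$ denote absolute constants, each at least $1$.

Fix a $k$-confined trade $T$. A cell $u\in T$ is {\em regular} if $u$, $\sigma u$ and $\tau u$ all lie in $S$. Fewer than $3k$ cells of $T$ are irregular. For a regular cell $u$, take the representative of $\delta(u)$ with $|\delta(u)|\leq(n-1)/2$. Then (\ref{sigtau}) holds over the integers, so $u$, $\sigma u$ and $\tau u$ are the vertices of a right-angled triangle $\Delta(u)$ with legs of length $|\delta(u)|$. The next lemma is a partial converse to Theorem \ref{drapal}: these triangles need not form a dissection, but they cannot overlap much.

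\begin{lemma}
If none of $y_1$, $y_2$ and $y_1+y_2$ is an integer, then the point $(y_1,y_2)$ lies in at most $2k$ of the triangles $\Delta(u)$.
\label{ply}
\end{lemma}

\begin{proof}
For a cell $u=(r,c)$, let $\alpha(u)$, $\beta(u)$ and $\gamma(u)$ be the signs of $y_1-r$, $y_2-c$ and $r+c-y_1-y_2$. For three signs $\alpha,\beta,\gamma\in\{1,-1\}$, the expression $1+\alpha\beta+\alpha\gamma+\beta\gamma$ equals $4$ if they are all the same and $0$ otherwise. The three signs of a cell are never all the same, because they come from numbers with sum zero. Define
$$\Phi(u):=1+\alpha(u)\beta(u)+\alpha(\sigma u)\gamma(\sigma u)+\beta(\tau u)\gamma(\tau u).$$
Since $\sigma$ and $\tau$ permute $T$, it follows that $\sum_{u\in T}\Phi(u)=0$.

Suppose that $u=(r,c)$ is regular. Then $\alpha(\sigma u)=\alpha(u)$ and $\beta(\tau u)=\beta(u)$, while $\gamma(\sigma u)=\gamma(\tau u)$ is the sign of $r+c+\delta(u)-y_1-y_2$. These three signs agree exactly when $(y_1,y_2)\in\Delta(u)$. So $\Phi(u)=4$ in that case and $\Phi(u)=0$ otherwise. Each irregular cell has $\Phi(u)\geq-2$. Hence at most $6k/4$ triangles contain the point.
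\end{proof}

We call the $2|T|$ ordered pairs $(u,\sigma u)$ and $(u,\tau u)$ the {\em arcs} of $T$. Geometric systems with bounded overlap are known to have small separators \cite{MTTV}. The proof below adapts the random radius argument of Har-Peled \cite{HP}.

\begin{lemma}
Let $X\subseteq T$ with $N:=|X|>10k$. Then $X$ can be split into two parts, each of size at most $9N/10$, with at most $300k^{1/3}N^{2/3}$ arcs between them.
\label{sep}
\end{lemma}

\begin{proof}
We measure distance in the maximum norm, so that closed balls are squares. Let $\rho$ be the least radius of a ball containing at least $N/10$ points of $X$, and let $z$ be the centre of such a ball. As $N>10$, we have $\rho>0$. The ball of radius $2\rho$ about $z$ is a union of nine balls of radius $2\rho/3$, so it contains fewer than $9N/10$ points of $X$.

Choose $R$ uniformly from $[\rho,2\rho]$ and split $X$ according to whether the distance from $z$ is at most $R$. Both parts have size at most $9N/10$. Put $\mu=\rho(k/N)^{1/3}\leq\rho$. We count the arcs between the parts according to their initial cell $u$.

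Irregular cells give at most $6k\leq6k^{1/3}N^{2/3}$ arcs.

If $u$ is regular and $|\delta(u)|<\mu$, then each of its arcs joins the two parts with probability at most $\mu/\rho$. So for some $R$ these cells give at most $2N\mu/\rho=2k^{1/3}N^{2/3}$ arcs.

Finally, suppose that $u$ is regular, that $|\delta(u)|\geq\mu$, and that one of its arcs joins the two parts. Then $\Delta(u)$ has a vertex within distance $2\rho$ of $z$. Shrinking $\Delta(u)$ towards this vertex until its legs have length $\mu$, we see that $\Delta(u)$ covers an area of at least $\mu^2/2$ in the ball of radius $3\rho$ about $z$. By Lemma \ref{ply}, the number of such cells is at most
$$\frac{2k\cdot36\rho^2}{\mu^2/2}=144k^{1/3}N^{2/3},$$
and each has two arcs. Since $6+2+288\leq300$, the lemma follows.
\end{proof}

We next use these separators to number the cells so that most arcs are short, as is done in compact encodings of graphs \cite{BBK}.

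\begin{lemma}
Let $s=|T|$. The cells of $T$ can be numbered $1,\dots,s$ so that, with $\sigma$ and $\tau$ regarded as permutations of these numbers,
\begin{equation}
\prod_{i=1}^s|\sigma i-i|\,|\tau i-i|\leq(C_1k)^{2s}.
\label{short}
\end{equation}
\label{order}
\end{lemma}

\begin{proof}
Starting from $T$, apply Lemma \ref{sep} repeatedly until every piece has at most $10k$ cells. Number the cells so that each piece arising in the process receives consecutive numbers. The {\em length} of an arc is the absolute difference of the numbers at its ends. An arc inside a final piece has length less than $10k$, and an arc cut when a piece $X$ is split has length less than $|X|$. So the logarithm of the product in (\ref{short}) is at most
$$2s\log(10k)+\sum_X300k^{1/3}|X|^{2/3}\log\frac{|X|}{10k},$$
where the sum is over the pieces which are split.

Share the term for $X$ equally among the cells of $X$. Each receives
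$$300\Big(\frac{k}{|X|}\Big)^{1/3}\log\frac{|X|}{10k}=O\Big(\Big(\frac{k}{|X|}\Big)^{1/4}\Big).$$
The split pieces containing a given cell form a chain. Their sizes exceed $10k$ and grow by a factor of at least $10/9$ at each step. Summing a geometric series, each cell receives $O(1)$ in total. The sum over $X$ is therefore $O(s)$.
\end{proof}

A numbering records how the cells of a trade are linked, but not where they are. The determinant bound shows that little further information is needed.

\begin{theorem}
Each cell of $B_n$ lies in at most $(C_2k^3)^s$ Latin trades which are $k$-confined and have size $s$.
\label{thmcount}
\end{theorem}

\begin{proof}
For a pair $(\sigma,\tau)$ of permutations of $\{1,\dots,s\}$ without fixed points, let $\Pi(\sigma,\tau)$ be the product in (\ref{short}). Summing over all such pairs,
$$\sum_{\sigma,\tau}\Pi(\sigma,\tau)^{-3/2}\leq\Big(2\sum_{j\geq1}j^{-3/2}\Big)^{2s}\leq6^{2s}.$$
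Hence at most $6^{2s}(C_1k)^{3s}$ pairs satisfy (\ref{short}).

Let $v$ be the given cell, and number each trade to be counted as in Lemma \ref{order}. Fix the pair $(\sigma,\tau)$ and the number $i_0$ given to $v$. There are $s\leq2^s$ choices for $i_0$. Put $X=\{1,\dots,s\}\setminus\{i_0\}$. By (\ref{mean}), the indices of the other cells solve a system $A_X\,e|_X\equiv b\pmod n$ in which $A_X$ and $b$ are now known.

The kernel of $A_X$ on $\Z_n^{s-1}$ has the same order as its cokernel, which is a quotient of $\Z^{s-1}/A_X\Z^{s-1}$. So by Lemma \ref{det} the system has at most $\det(A_X)\leq2^{s}$ solutions. A solution determines $\delta(i)=e(\sigma i)-e(i)$ for every $i$. Starting from $v$ and using (\ref{sigtau}), it then determines every cell, because the trade is connected. Thus we may take $C_2=144C_1^3$.
\end{proof}

\section{A construction for smaller $k$-strong defining sets}\label{constr}

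In this section we colour the quadrant $S$ so that no Latin trade is nearly monochromatic, and then delete a colour class from $B_n$. We use a counting argument due to Rosenfeld \cite{Ro}, in the form given for hypergraphs by Wanless and Wood \cite{WW}. The proof is included for completeness.

\begin{lemma}
Let ${\mathcal W}$ be a family of subsets of a finite set $S$, each with at least two elements, and let $q$ be a positive integer. Suppose that
$$\sum_{W\in{\mathcal W}:\ v\in W}(q/2)^{1-|W|}\leq1\qquad\mbox{for each }v\in S.$$
Then $S$ has a $q$-colouring in which no member of ${\mathcal W}$ is monochromatic.
\label{colour}
\end{lemma}

\begin{proof}
For $Y\subseteq S$, let $F(Y)$ count the $q$-colourings of $Y$ in which no member of ${\mathcal W}$ contained in $Y$ is monochromatic. We show by induction on $|Y|$ that $F(Y)\geq(q/2)F(Y\setminus\{v\})$ whenever $v\in Y$. This suffices, as $F(\emptyset)=1$.

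There are $qF(Y\setminus\{v\})$ ways to extend a good colouring of $Y\setminus\{v\}$ to $Y$. An extension fails only if some $W\in{\mathcal W}$ with $v\in W\subseteq Y$ is monochromatic. Fix such a $W$ and an element $w\in W\setminus\{v\}$. The failed extension is determined by its restriction to $(Y\setminus W)\cup\{w\}$. This restriction is a good colouring of a set obtained from $Y\setminus\{v\}$ by removing $|W|-2$ elements. By induction there are at most $(q/2)^{2-|W|}F(Y\setminus\{v\})$ of these. Summing over $W$, at most $(q/2)F(Y\setminus\{v\})$ extensions fail.
\end{proof}

\begin{theorem}
Let $n\geq3$ be odd, let $0<\eta<1$ and let $k$ be an integer with $1\leq k\leq(1-\eta)d_n$. Then
$$\sds(B_n,k)\leq n^2-\frac{n^2}{(C_3k)^{3/\eta}}.$$
\label{thmpoly}
\end{theorem}

\begin{proof}
Let ${\mathcal W}$ consist of all sets $W\subseteq T\cap S$ with $|W|=|T|-k+1$, where $T$ is a $k$-confined trade. If $|T|=s$, then $s\geq d_n$ and so
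$$|W|-1=s-k\geq\eta s>0.$$
Put $q=\lceil2(4C_2k^3)^{1/\eta}\rceil$. A trade of size $s$ has $2^s$ subsets. By Theorem \ref{thmcount}, for each $v\in S$ we therefore have
$$\sum_{W\in{\mathcal W}:\ v\in W}(q/2)^{1-|W|}\leq\sum_{s\geq1}(2C_2k^3)^s(q/2)^{-\eta s}\leq\sum_{s\geq1}2^{-s}=1.$$
Take a colouring as in Lemma \ref{colour} and let $U$ be a largest colour class. Then
$$|U|\geq\frac{|S|}{q}\geq\frac{n^2}{12(4C_2k^3)^{1/\eta}}\geq\frac{n^2}{(48C_2k^3)^{1/\eta}}.$$

It remains to check that $B_n\setminus U$ is $k$-strong. Otherwise some Latin trade, and hence some connected Latin trade $T$, has fewer than $k$ cells outside $U$. Since $U\subseteq S$, the trade $T$ is $k$-confined. It has at least $|T|-k+1$ cells in $U$, so $U$ contains a member of ${\mathcal W}$. This contradicts the choice of colouring.
\end{proof}

By (\ref{dn}), the theorem applies whenever $k\leq(1-\eta)\log p$. Combining it with Theorem \ref{szab} gives a bound which is uniform in $k$.

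\begin{corollary}
Fix $\eta\in(0,1)$. For every odd prime $p$ and every $k\leq(1-\eta)d_p$, the square $B_p$ has a $k$-strong defining set which omits at least $p^2/(\log p)^{O(1)}$ cells.
\end{corollary}

By comparison, if $Q_{n,n-\lceil n/x\rceil}$ is $k$-strong, then $x\geq2^{k/C}$ by Theorem \ref{thmup}, so fewer than $n^2/2^{k/C}$ cells are omitted. For $n=p$ and $k=\lfloor d_p/2\rfloor$ this is only $p^{2-\Omega(1)}$.

We have not determined the true order of $n^2-\sds(B_n,k)$. Averaging over the translates of a smallest Latin trade gives $\sds(B_n,k)\geq kn^2/d_n$, so the omitted proportion must tend to zero as $k/d_n$ tends to $1$. It remains open whether it must tend to zero whenever $k$ tends to infinity.

\end{document}
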